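\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
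\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[subsection]{Remarks}
\newtheorem{ex}[subsection]{Example}

\title[A converse to the first fundamental theorem]{A converse to the first fundamental theorem for the orthosymplectic super group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an orthosymplectic super space of dimension $m|2n$, with $m\geq 3$ and $n\geq 1$. We settle Hilbert's fourteenth problem for each representation of $\OSp(V)$, semisimple or not, in the tensor category generated by $V$. The algebra of invariants is finitely generated exactly for the direct sums of copies of $V$ and of the trivial representation, each possibly twisted by a sign. In all other cases it is not noetherian, even modulo nilpotents. An analogous result holds for the exceptional super groups.
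\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Two theorems govern the invariants of a complex orthogonal group $\Or(V)$. The first fundamental theorem (FFT) says that the invariants of any number of vectors are generated by their inner products \cite{Weyl}. Hilbert's theorem says that the invariants of every finite dimensional representation are finitely generated.

Now let $V$ be a super vector space of dimension $m|2n$ with a non degenerate even super symmetric form, and let $G=\OSp(V)$. The FFT remains true, by work of Sergeev \cite{Se01}, of Lehrer and Zhang \cite{LZ1}, and of Deligne, Lehrer and Zhang \cite{DLZ}. Hilbert's theorem does not. The familiar counterexample is the adjoint representation, whose invariants are described by supersymmetric polynomials (see \cite{St}, \cite{Se99}). We ask where the boundary lies between these two behaviors. The answer is that finite generation stops where the FFT does.

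\subsection{}\label{1.2}
The group $G$ has two connected components, and we write $\Ber$ for the non trivial character of $G/G^\circ$. Call a representation \emph{standard} if it is a direct sum of copies of
\[ \C,\qquad \Ber,\qquad V,\qquad V\otimes\Ber \]
and of their images under the parity change $\Pi$.

Let $p\in G$ be the automorphism of $V$ equal to $1$ on $V_0$ and to $-1$ on $V_1$. Let $\Rep(G,p)$ be the tensor category of the finite dimensional representations $W$ on which $p$ acts by $1$ on $W_0$ and by $-1$ on $W_1$. It contains all subquotients of direct sums of tensor powers of $V$. We write $\OO(W)=\Sym^*(W^\vee)$ for the super algebra of polynomial functions on $W$.

\begin{thm}\label{main}
Assume $m\geq 3$ and $n\geq 1$. For $W$ in $\Rep(G,p)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The algebra $\OO(W)^G$ is finitely generated.
\item[(ii)] The quotient of $\OO(W)^G$ by its nilradical is noetherian.
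\item[(iii)] $W$ is standard.
\end{enumerate}
\end{thm}

One composition factor that is not standard thus destroys finite generation, wherever it occurs in $W$. There is no need to take several copies of $W$ or to adjoin its dual, and there are no exceptions in small rank.

\subsection{}
The proof does not compute any invariants. It compares $G$ with its even subgroup $G_0=\Or(m)\times\Sp(2n)$. Suppose that $W_0$ has a point with a closed $G_0$-orbit which is killed by no non zero odd element of the Lie super algebra. We show in \S3 that a fixed multiple of every $G_0$-invariant on $W_0$ then extends to a $G$-invariant on $W$. The mechanism is the one behind the super Pfaffian \cite{Se01}, \cite{LZ2}. It follows that $\OO(W)^G$ is finitely generated if and only if $G$ and $G_0$ have the same null cone. This part applies to any super group with reductive even part acting on the odd part with determinant one.

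In \S4 we prove that every simple object of $\Rep(G,p)$ that is not standard has such a point, and that its two null cones differ. Both facts come from one rigidity statement: if the smallest weight space is killed by certain odd root vectors, the representation is standard.

\subsection{}
The exceptional super groups are treated in \S5. In \S6 we drop the parity condition, at the cost of replacing $W$ by $W\oplus\Pi W$ or by enough copies of $W$.

The classification is incomplete in two respects. We do not decide the case of a single $W$ all of whose non standard composition factors lie in $\Pi\Rep(G,p)$. We also do not treat $m=2$, where the statement needs modification (see \ref{rems}). For general foundations of geometric invariant theory for affine super schemes, see \cite{QRT}.

\section{Tools}

\subsection{}\label{2.1}
The ground field is $\C$. In \S2 and \S3, $G$ is any affine algebraic super group, with even subgroup $G_0$ and Lie super algebra $\g=\g_0\oplus\g_1$, subject to the following condition, in which $s=\dim\g_1$:
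\begin{equation}\label{hyp}
\text{$G_0$ is reductive, and acts trivially on $\textstyle\bigwedge^s\g_1$.}
\end{equation}
The group $G_0$ need not be connected. We fix a basis $Q_1,\dots,Q_s$ of $\g_1$.

A representation of $G$ is a super vector space with compatible actions of $G_0$ and $\g$. A vector is invariant if it is fixed by $G_0$ and killed by $\g$ (see \cite{Ma}). For $Q\in\g_1$, the operator $Q^2$ is the action of $\frac12[Q,Q]\in\g_0$.

\subsection{}\label{2.2}
Let $W$ be a finite dimensional representation. As a representation of $G_0$,
\[ \OO(W)=\C[W_0]\otimes\textstyle\bigwedge^* W_1^\vee, \]
where the exterior algebra is that of the underlying ordinary vector space. The ideal $\nn$ generated by $W_1^\vee$ is nilpotent. Reduction modulo $\nn$ is restriction to $W_0$, and we denote it by $f\mapsto\bar f$. Put
\[ R=\OO(W)^G,\qquad \bar R=\{\bar f\mid f\in R\},\qquad B=\C[W_0]^{G_0}. \]
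Then $\bar R$ is a graded subalgebra of the domain $B$, and it is the quotient of $R$ by its nilradical.

Let $\NN_0\subset\NN\subset W_0$ be the sets of common zeros of the homogeneous elements of positive degree of $B$ and of $\bar R$, respectively. These are the \emph{null cones} of $G_0$ and of $G$. A point $x$ lies in $\NN_0$ if and only if $0$ lies in the closure of $G_0x$.

The three lemmas below are known, and we include their short proofs. For the first, see \cite{Go} and \cite{SZ}. The second is a case of a criterion of Dadok and Kac \cite{DK}. The third expresses that invariants factor through the cohomology of Duflo and Serganova \cite{DS}.

\begin{lemma}\label{z}
The representation $I=U(\g)\otimes_{U(\g_0)}\C$ contains an invariant vector
\[ z=Q_1\cdots Q_s+(\text{a linear combination of shorter products of the $Q_i$}). \]
Hence, if $b$ is a $G_0$-invariant vector in a representation of $G$, then $zb$ is $G$-invariant.
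\end{lemma}

\begin{proof}
The ordered products $Q_A$, for $A\subset\{1,\dots,s\}$, form a basis of $I$. Let $\tau:I\to\C$ be the coefficient of $Q_1\cdots Q_s$. By \eqref{hyp}, $\tau$ is $G_0$-invariant. We have $\tau(Q_AQ_{A'})=0$ if $|A|+|A'|<s$. If $|A|+|A'|=s$, it is $\pm1$ when $A$ and $A'$ are complementary, and $0$ otherwise. So the matrix $\tau(Q_AQ_{A'})$ is invertible.

Let $\eta$ be the augmentation of $U(\g)$. Since $U(\g)=\bigoplus U(\g_0)Q_A$ and $\tau(\g_0I)=0$, there is a unique $z\in I$ with $\tau(uz)=\eta(u)$ for all $u\in U(\g)$. It satisfies $\tau(z)=1$, and uniqueness makes it $G_0$-invariant. For $X\in\g$ we have $\tau(uXz)=0$ for all $u$, hence $Xz=0$.
\end{proof}

\begin{lemma}\label{closed}
Let $T$ be a maximal torus of $G_0$. Let $x\in W_0$ be a sum of non zero weight vectors $x_\mu$, one for each $\mu$ in a non empty set $\Sigma=-\Sigma$. If no difference of two elements of $\Sigma$ is a root of $\g_0$, then $G_0x$ is closed. In particular $x\notin\NN_0$.
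\end{lemma}

\begin{proof}
Choose a hermitian form invariant under a maximal compact subgroup of $G_0$ that contains the compact torus of $T$. As $\Sigma=-\Sigma$, the norm attains a minimum on $Tx$, and we may suppose that it does so at $x$. Then $\langle Xx,x\rangle=0$ for $X$ in the Lie algebra of $T$. The same holds for each root vector $X$ of $\g_0$, because distinct weight spaces are orthogonal. The orbit is closed by the theorem of Kempf and Ness \cite{KN}.
\end{proof}

\begin{lemma}\label{null}
If $Q\in\g_1$ and $y\in W_1$ satisfy $Q^2y=0$, then $Qy\in\NN$.
\end{lemma}

\begin{proof}
Put $x=Qy$. Since $Qx=0$, we have $x^d=Q(yx^{d-1})$ in $\Sym^dW$ for $d\geq1$. An invariant $f$ of degree $d$ is an invariant linear form on $\Sym^dW$, so it vanishes on the image of $Q$. Its value on $x^d$ is a non zero multiple of $\bar f(x)$.
\end{proof}

\section{Reduction of finite generation to a comparison of null cones}

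\subsection{}
Call $x\in W_0$ \emph{free} if the orbit $G_0x$ is closed and the map
\[ \g_1\to W_1:\ Q\mapsto Qx \]
is injective. Nothing more is required of the stabilizer of $x$ in $G_0$.

\begin{prop}\label{conductor}
If $x$ is free, there is $c\in B$ with $c(x)=1$ and $cB\subset\bar R$.
\end{prop}

\begin{proof}
As the orbit is closed, the stabilizer $H\subset G_0$ of $x$ is reductive. The $H$-equivariant injection $Q\mapsto Qx$ therefore has an $H$-equivariant left inverse $W_1\to\g_1$. Pulling back the determinant on $\g_1$, which is invariant by \eqref{hyp}, we get an $H$-invariant $\omega\in\bigwedge^sW_1^\vee$ with
\[ \omega(Q_1x,\dots,Q_sx)=1. \]
The map $gx\mapsto g\omega$ is regular on the closed subvariety $G_0x$. Since $G_0$ is reductive, it extends to an equivariant polynomial map $w\mapsto b_w$ from $W_0$ to $\bigwedge^sW_1^\vee$. This is a $G_0$-invariant element $b$ of $\nn^s\subset\OO(W)$. Define
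\[ c(w)=b_w(Q_1w,\dots,Q_sw). \]

An element $Q$ of $\g_1$ acts on $\OO(W)$ as an odd derivation, and maps $\nn^k$ to $\nn^{k-1}$. It maps $\C[W_0]$ to $\nn$. So the induced map $\nn^k/\nn^{k+1}\to\nn^{k-1}/\nn^k$ is $\C[W_0]$-linear. At the point $w$ it is, up to sign, contraction with $Qw$.

Let $\varphi\in B$, and apply \ref{z} to $\varphi b$. A product of fewer than $s$ of the $Q_i$ maps $\varphi b$ into $\nn$. Hence
\[ \overline{z(\varphi b)}=\overline{Q_1\cdots Q_s(\varphi b)}=\pm\varphi c. \]
Thus $\varphi c\in\bar R$. Taking $\varphi=1$ shows that $c\in B$.
\end{proof}

\begin{ex}
Let $G$ be the identity component of $\OSp(V)$ and let $W=V^m$. A basis of $V_0$ is a free point. Here $\dim W_1=s$, so $b$ can be taken to be a constant form of top degree. Then $c$ is a multiple of $\vol^{2n}$, where $\vol$ is the determinant on $V_0^m$. For $\varphi=\vol$ we obtain an invariant which restricts to $\vol^{2n+1}$. This is the super Pfaffian; compare \cite{LZ2} and \cite[\S5]{DLZ}.
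\end{ex}

\begin{thm}\label{criterion}
Consider the conditions
\begin{enumerate}
\item[(i)] $R$ is finitely generated;
\item[(ii)] $\bar R$ is noetherian;
\item[(iii)] $\NN=\NN_0$.
\end{enumerate}
One always has $(\mathrm{iii})\Rightarrow(\mathrm{i})\Rightarrow(\mathrm{ii})$. If $W$ has a free point, the three are equivalent.
\end{thm}

\begin{proof}
It is clear that (i) implies (ii).

Assume (iii). Choose even homogeneous $f_1,\dots,f_k\in R$ of positive degree whose restrictions define $\NN$. The algebra $E=\OO(W)^{G_0}$ is finitely generated, since it is a module of covariants of $G_0$ over $B$. Let $\varphi\in E$ be even and homogeneous of positive degree. Then $\bar\varphi$ vanishes on $\NN_0=\NN$. By the Nullstellensatz and the nilpotence of $\nn$, a power of $\varphi$ lies in $\sum f_i\OO(W)$. By the Reynolds operator of $G_0$, it lies in $\sum f_iE$. Odd elements have square zero. So $E/\sum f_iE$ is finite dimensional, and by the graded Nakayama lemma $E$ is a finite module over $\C[f_1,\dots,f_k]$. The same then holds for its submodule $R$, which gives (i).

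Assume (ii), and that $W$ has a free point. With $c$ as in \ref{conductor}, $cB$ is an ideal of $\bar R$, so it is finitely generated. As $B$ is a domain, $cB$ is isomorphic to $B$ as an $\bar R$-module. Hence $B$ is integral over $\bar R$. A homogeneous $\varphi\in B$ of positive degree thus satisfies an equation
\[ \varphi^k+a_1\varphi^{k-1}+\dots+a_k=0 \]
with the $a_i\in\bar R$ homogeneous of positive degree. Therefore $\varphi$ vanishes on $\NN$, which gives (iii).
\end{proof}

The conditions that we will verify pass from a subquotient to the whole representation. This is what lets us ignore the extensions between simple representations.

\begin{cor}\label{test}
Suppose that $W$ has a subquotient $L$ with the following two properties.
\begin{enumerate}
\item[(A)] $L$ has a free point.
\item[(B)] There are $Q\in\g_1$ and $y\in L_1$ such that $Q^2y=0$, and such that $Qy$ is non zero with a closed $G_0$-orbit.
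\end{enumerate}
Then $\bar R$ is not noetherian.
\end{cor}

\begin{proof}
Let $W'\subset W$ be a subrepresentation with a surjection $\pi:W'\to L$. Choose an even $G_0$-equivariant section $\sigma$ of $\pi$.

If $x\in L_0$ is free, the orbit of $\sigma(x)$ is closed, and $\pi(Q'\sigma(x))=Q'x$ for all $Q'\in\g_1$. So $\sigma(x)$ is free.

For $Q$ and $y$ as in (B), we have $Q^2\sigma(y)=\sigma(Q^2y)=0$, because $Q^2$ comes from $\g_0$. By \ref{null}, $Q\sigma(y)\in\NN$. Its image under $\pi$ is $Qy$, whose orbit closure does not contain $0$. Hence $Q\sigma(y)\notin\NN_0$, and \ref{criterion} applies.
\end{proof}

\section{The orthosymplectic super group}

In this section $G=\OSp(V)$, with $m\geq3$ and $n\geq1$. As a representation of $G_0$, $\g_1$ is $V_0\otimes V_1$. Since $\dim V_1$ is even, \eqref{hyp} holds.

\subsection{}\label{4.1}
Put $r=\lfloor m/2\rfloor$, and let $T$ be a maximal torus of $G_0$. The non zero weights of $V_0$ are the $\pm\eps_i$ $(1\leq i\leq r)$, and the weights of $V_1$ are the $\pm\delta_j$ $(1\leq j\leq n)$. For the invariant form the $\eps_i$ and $\delta_j$ are orthogonal, with $(\eps_i,\eps_i)=1$ and $(\delta_j,\delta_j)=-1$. We write $L(\nu)$ for a weight space of a representation $L$, and $e_\beta$ for a root vector. We use the following standard facts \cite{Ka}.

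The odd roots are the \emph{isotropic} roots $\pm\eps_i\pm\delta_j$, together with the $\pm\delta_j$ when $m$ is odd. For $\alpha$ isotropic, $e_\alpha^2=0$, and $[e_\alpha,e_{-\alpha}]$ acts on $L(\nu)$ by a non zero multiple of $(\nu,\alpha)$. Thus
\begin{equation}\label{sl11}
\text{if $(\nu,\alpha)\neq0$, no non zero vector of $L(\nu)$ is killed by both $e_\alpha$ and $e_{-\alpha}$.}
\end{equation}
For $m$ odd, $e_{\pm\delta_j}^2$ is a non zero multiple of $e_{\pm2\delta_j}$.

The normalizer of $T$ in $G_0$ induces all signed permutations of the $\eps_i$ and all signed permutations of the $\delta_j$. ``By symmetry'' will refer to its action. For $k,n\geq1$ the Lie super algebra $\osp(k|2n)$ is simple. It is therefore generated by its odd part. Highest weights are taken for the order $\eps_1>\dots>\eps_r>\delta_1>\dots>\delta_n>0$, so that $V$ has highest weight $\eps_1$.

\subsection{}\label{4.2}
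Let $L$ be a simple representation of $G$. Its socle over $\g$ is stable under $G_0$, so $L$ is semisimple over $\g$. If $L$ contains a $\g$-submodule isomorphic, up to parity, to $\C$ or to $V$, then $L$ is standard. Indeed $L$ is then isotypic, and its multiplicity space is a simple representation of $G/G^\circ=\Z/2$.

\begin{lemma}\label{dual}
Let $L$ be simple, and let $\alpha$ be a root. If $e_{-\alpha}L(\nu)\neq0$, then $e_\alpha L(\nu-\alpha)\neq0$.
\end{lemma}

\begin{proof}
The normalizer of $T$ contains an element acting on weights by $-1$. So $L$ and $L^\vee$ have the same character. Both are semisimple over $\g$, and the characters of simple modules with distinct highest weights are linearly independent. Hence $L$ and $L^\vee$ are isomorphic over $\g$, up to the parity of the summands. By transposition, $e_{-\alpha}:L(\nu)\to L(\nu-\alpha)$ has the same rank as $e_{-\alpha}:L(\alpha-\nu)\to L(-\nu)$. By symmetry, this is the rank of $e_\alpha:L(\nu-\alpha)\to L(\nu)$.
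\end{proof}

\begin{lemma}\label{square}
Let $\kk=\osp(V')$, with $\dim V'=2k|2n$ and $k,n\geq1$. Let $\phi:V'\otimes V'\to N$ be a morphism of $\kk$-modules. If $\kk$ kills the image of the zero weight space, then $\phi$ vanishes on all the other weight spaces.
\end{lemma}

\begin{proof}
Identify $V'\otimes V'$ with $\End(V')$. Its matrix units $E_{a,b}$ are indexed by the weights of $V'$, which are distinct and non zero. For $b\neq\pm a$, $\kk$ contains an element $X_{a,b}=E_{a,b}\pm E_{-b,-a}$. By hypothesis the kernel of $\phi$ contains
\[ [E_{a,a},X_{a,b}]=E_{a,b}\qquad(b\neq\pm a). \]
Given $a$, choose $b\neq\pm a$. The kernel is a submodule, so it also contains $[X_{a,b},E_{b,-a}]=E_{a,-a}$.
\end{proof}

\subsection{}\label{4.5}
Until the end of \ref{AB}, $L$ is a simple object of $\Rep(G,p)$ that is not standard. Then $\g$ acts faithfully, so $L_0$ and $L_1$ are both non zero. A weight vector is even if the sum of the $\delta$-coordinates of its weight is even, and is odd otherwise.

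A simple module over a semisimple Lie algebra has among its weights the zero or minuscule weight in its class modulo the root lattice. Applying this to $L_0$, we find that
\begin{center}
either $L(0)\neq0$,\quad or $m$ is even and $L(\eps_1)\neq0$.
\end{center}
The next two lemmas are the rigidity statements for these two cases.

\begin{lemma}\label{zero}
If $M=L(0)$ is non zero, then $e_\beta M\neq0$ for every odd root $\beta$.
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is not isotropic, so that $m$ is odd. The argument of \ref{4.5}, applied to $L_1$, gives $L(\delta_1)\neq0$. By the representation theory of $\mathfrak{sl}_2$, $e_{-2\delta_1}$ is injective on $L(\delta_1)$. Hence so is $e_{-\delta_1}^2$. As $e_{-\delta_1}L(\delta_1)\subset M$, we get $e_{-\delta_1}M\neq0$, and we conclude by symmetry.

Suppose now that an isotropic root vector kills $M$. By symmetry they all do, so $M$ is killed by the subalgebra $\kk=\osp(2r|2n)$ that they generate. If $m$ is even, then $\kk=\g$, and $L$ is standard by \ref{4.2}. This is a contradiction.

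If $m$ is odd, then $\g=\kk\oplus\pp$, where $\pp$ is the defining representation of $\kk$. For $v\in M$, apply \ref{square} to
\[ \pp\otimes\pp\to L:\ X\otimes Y\mapsto XYv. \]
The zero weight space is mapped into $M$, so the hypothesis holds, and we obtain $\pp\pp M\subset M$. Hence $M+\pp M$ is a $\g$-submodule. Its weights are among $0$, $\pm\eps_i$ and $\pm\delta_j$.

The highest weight of a simple submodule of $M+\pp M$ is dominant for $\g_0$, so it is $0$, $\eps_1$ or $\delta_1$. In the last case, \eqref{sl11} for $\alpha=\eps_1-\delta_1$ would produce the weight $2\delta_1-\eps_1$, which does not occur. In the other two cases $L$ is standard by \ref{4.2}, again a contradiction.
\end{proof}

\begin{lemma}\label{one}
Suppose that $m$ is even and that $M=L(\eps_1)$ is non zero. Then $e_\alpha M\neq0$ for all $\alpha=\pm\eps_i\pm\delta_j$ with $i\geq2$. Moreover $\dim M\geq2$.
\end{lemma}

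\begin{proof}
Here $r\geq2$. The coefficient of $\eps_1$ defines a grading
\[ \g=\pp^-\oplus(\kk\oplus\C)\oplus\pp^+, \]
where $\kk=\osp(m-2|2n)$ and each of $\pp^\pm$ is the defining representation of $\kk$. The roots in the statement are the odd roots of $\kk$. The symmetries fixing $\eps_1$ permute them transitively. So if one of their root vectors kills $M$, then $\kk$ kills $M$.

Assume this, and let $v\in M$ be non zero. Apply \ref{square} to
\[ \pp^-\otimes\pp^+\to L:\ X\otimes Y\mapsto XYv, \]
which maps the zero weight space into $M$. We get
\[ e_{\eps_2-\eps_1}\,e_{\eps_1+\eps_2}\,v=0. \]
The vector $e_{\eps_1+\eps_2}v$ has weight $2\eps_1+\eps_2$, which takes the value $-1$ on the coroot of $\eps_2-\eps_1$. The operator $e_{\eps_2-\eps_1}$ is injective on such a weight space, so $e_{\eps_1+\eps_2}v=0$. The map $Y\mapsto Yv$ on $\pp^+$ is thus a morphism of $\kk$-modules with a non zero kernel. As $\pp^+$ is simple, $\pp^+v=0$. Therefore $v$ is a highest weight vector of weight $\eps_1$, and $L$ is standard by \ref{4.2}. This contradiction proves the first assertion.

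Take $\alpha=\eps_2+\delta_1$. Since $e_{-\alpha}M\neq0$, \ref{dual} gives a non zero vector of $M$ in the image of $e_\alpha$. This vector is killed by $e_\alpha$, whereas $e_\alpha M\neq0$. Hence $\dim M\geq2$.
\end{proof}

\begin{prop}\label{AB}
$L$ has the properties \textup{(A)} and \textup{(B)} of \ref{test}.
\end{prop}

\begin{proof}
\emph{First case: $L(0)\neq0$.} By \ref{closed}, every vector of $L(0)$ has a closed orbit. By \ref{zero}, a general $x\in L(0)$ satisfies $e_\beta x\neq0$ for all odd roots $\beta$. These vectors have distinct weights, so $x$ is free.

Let $\alpha$ be isotropic. By \ref{zero} and \ref{dual}, there is $y\in L(-\alpha)$ such that $e_\alpha y$ is a non zero vector of $L(0)$. The vector $y$ is odd and $e_\alpha^2=0$, so (B) holds with $Q=e_\alpha$.

\emph{Second case: $m$ is even and $L(\eps_1)\neq0$.} Put $M=L(\eps_1)$ and $M'=L(-\eps_1)$. By symmetry, the conclusions of \ref{one} hold for $M'$ as well. Since $2\eps_1$ is not a root, \ref{closed} shows that $v+v'$ has a closed orbit whenever $v\in M$ and $v'\in M'$ are both non zero.

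Let $\alpha=\eps_2+\delta_1$. By \ref{one} and \ref{dual}, there are odd vectors $u\in L(\eps_1-\alpha)$ and $u'\in L(-\eps_1-\alpha)$ that are not killed by $e_\alpha$. Then (B) holds with $Q=e_\alpha$ and $y=u+u'$.

It remains to see that $x=v+v'$ is free for general $v$ and $v'$. The torus $T'=\ker\eps_1$ fixes $x$, so the kernel of $Q\mapsto Qx$ is spanned by weight vectors of $T'$. The weight spaces of $T'$ in $\g_1$ are of two kinds:
\begin{itemize}
\item the lines $\C e_\beta$, for $\beta=\pm\eps_i\pm\delta_j$ with $i\geq2$;
\item the planes spanned by $e_+=e_{\eta+\eps_1}$ and $e_-=e_{\eta-\eps_1}$, for $\eta=\pm\delta_j$.
\end{itemize}
Injectivity on each of them is an open condition on $(v,v')$, so it suffices to satisfy these conditions one at a time. For a line, this is \ref{one}. For a plane, we need the two vectors
\[ e_+x=e_+v+e_+v'\qquad\text{and}\qquad e_-x=e_-v+e_-v' \]
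to be independent. The four terms have weights $\eta+2\eps_1$, $\eta$, $\eta$ and $\eta-2\eps_1$.

If $e_+M\neq0$, then $e_-M'\neq0$ by symmetry. For general $v$ and $v'$, the components of weights $\eta\pm2\eps_1$ then give the independence.

If $e_+M=0$, changing the sign of $\eta$ shows that $e_{\eps_1-\eta}M=0$. As $(\eps_1,\eps_1-\eta)\neq0$, it follows from \eqref{sl11} that $e_-$ is injective on $M$. By symmetry $e_+$ is injective on $M'$. Since $\dim M\geq2$, we can choose $v$ and $v'$ so that $e_-v$ and $e_+v'$ are independent. The components of weight $\eta$ then give the independence.
\end{proof}

\begin{lemma}\label{split}
If all composition factors of a representation $W$ of $G$ are standard, then $W$ is standard, and $\OO(W)^G$ is finitely generated.
\end{lemma}

\begin{proof}
As a module over $\g_0$,
\[ W=(U\otimes V_0)\oplus(U'\otimes V_1)\oplus U'', \]
with trivial action on $U$, $U'$ and $U''$. The modules $V_0$, $V_1$ and $\g_1=V_0\otimes V_1$ are simple and self dual. So for $X$ and $Y$ among $V_0$, $V_1$ and $\C$, the space $\Hom_{\g_0}(\g_1\otimes X,Y)$ vanishes unless $\{X,Y\}=\{V_0,V_1\}$. In that case it is spanned by the action of $\g_1$ on $V$. Hence $\g_1$ kills $U''$, and there are linear maps $a:U\to U'$ and $a':U'\to U$ such that, for $Q\in\g_1$,
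\[ Q(u\otimes v_0)=a(u)\otimes Qv_0,\qquad Q(u'\otimes v_1)=a'(u')\otimes Qv_1. \]
Comparing $Q^2$ with the action of $\frac12[Q,Q]$ gives $a'a=1$ and $aa'=1$. So $W$ is, over $\g$ and up to parity, a sum of copies of $V$ and of $\C$. Diagonalizing the action of $G/G^\circ$ on the two multiplicity spaces shows that $W$ is standard.

A point $x$ of $W_0$ now consists of scalars, vectors in $V_0$ and vectors in $V_1$. The squares of the scalars, and the squares of the inner products of the vectors, are restrictions of $G$-invariants. If $x\in\NN$, the scalars therefore vanish, and the vectors span isotropic subspaces of $V_0$ and $V_1$. A one parameter subgroup of $G_0$ contracts these subspaces to $0$, so $x\in\NN_0$. We conclude by \ref{criterion}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \ref{split}, (iii) implies (i), and clearly (i) implies (ii). If $W$ is not standard, then by \ref{split} it has a composition factor $L$ that is not standard. By \ref{AB} and \ref{test}, condition (ii) fails. \qed

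\begin{rems}\label{rems}
(i) Properties (A) and (B) are unchanged when $G$ is replaced by $G^\circ$. So \ref{main} also holds for the algebra $\OO(W)^\g$ of invariants of the Lie super algebra.

(ii) If $m\leq1$ or $n=0$, all representations of $G$ are semisimple, and Hilbert's theorem holds for all of them.

(iii) The statement of \ref{main} is false for $\OSp(2|2)$. The isomorphism $\osp(2|2)\cong\mathfrak{sl}(1|2)$ provides a representation $U$ of $G^\circ$ of dimension $1|2$, with weights $2\eps_1$ and $\eps_1\pm\delta_1$. The induced representation $W=U\oplus U^\vee$ of $G$ is in $\Rep(G,p)$ and is not standard. The square of the pairing between $U$ and $U^\vee$ is an invariant whose zero set in $W_0$ is $\NN_0$. By \ref{criterion}, $\OO(W)^G$ is finitely generated.
\end{rems}

\section{Exceptional analog}

\subsection{}
Let $G$ be a connected super group whose Lie super algebra is $D(2,1;a)$, $F(4)$ or $G(3)$. Its even part is semisimple, of type $A_1^3$, $A_1\times B_3$ or $A_1\times G_2$. So \eqref{hyp} holds. The Weyl group contains $-1$, so \ref{dual} holds with the same proof. The theorem below applies in particular to all subquotients of direct sums of tensor powers of the adjoint representation.

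\begin{thm}
Let $W$ be a representation of $G$ such that the weights of $W_0$ lie in the root lattice of $\g_0$. Unless $G$ acts trivially on $W$, the quotient of $\OO(W)^G$ by its nilradical is not noetherian.
\end{thm}

\begin{proof}
If all composition factors of $W$ are trivial, then $\g_0$ acts trivially, and so does the simple algebra $\g$. So let $L$ be a non trivial composition factor. Then $L_0\neq0$, and $L_0$ contains the weight zero. The element $-1$ of an $\mathrm{SL}_2$ factor acts on $\g$ as the parity automorphism. By Schur's lemma it acts on $L$ as plus or minus the parity automorphism. The sign is plus, because there is an even vector of weight zero. In particular $M=L(0)$ is even.

We show that no odd root vector kills $M$. The isotropic roots form one orbit of the Weyl group, and their root vectors generate $\g$. For $D(2,1;a)$ and $F(4)$ this holds because all odd roots are isotropic. For $G(3)$ the odd roots are $\pm\delta\pm\eps_i$ and $\pm\delta$, with $\eps_1+\eps_2+\eps_3=0$. One has $[\g_\beta,\g_\gamma]=\g_{\beta+\gamma}$ whenever $\beta$, $\gamma$ and $\beta+\gamma$ are roots \cite{Ka}. So
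\[ [e_{\delta+\eps_3},[e_{\delta+\eps_1},e_{-\delta+\eps_2}]] \]
is a non zero multiple of $e_\delta$, and $e_{-\delta}$ is obtained in the same way. Since $L$ is not trivial, no isotropic root vector kills $M$.

For $G(3)$, the weight $\delta$ occurs in $L_1$, because every representation of $G_2$ has the weight zero. The first paragraph of the proof of \ref{zero} then gives $e_{\pm\delta}M\neq0$.

The first case of the proof of \ref{AB} now shows that $L$ has properties (A) and (B), and \ref{test} applies.
\end{proof}

\section{Arbitrary parity}

\subsection{}
We return to $G=\OSp(V)$, with $m\geq3$ and $n\geq1$. On a simple representation $L$, the product of $p$ with the parity automorphism commutes with $G$ and has square one. It is therefore $\pm1$, and exactly one of $L$ and $\Pi L$ lies in $\Rep(G,p)$. Of the two properties in \ref{test}, (B) survives the change of parity.

\begin{lemma}\label{Bodd}
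Every simple representation $L$ of $G$ that is not standard has property \textup{(B)}.
\end{lemma}

\begin{proof}
By \ref{AB} we may assume that $\Pi L$ is in $\Rep(G,p)$. The weight spaces considered in \ref{4.5} are then odd in $L$. We take $Q=e_\alpha+e_{-\alpha}$ for a suitable isotropic root $\alpha$. Then $Q^2$ kills the weight spaces whose weight is orthogonal to $\alpha$.

If $L(0)\neq0$, let $\alpha=\eps_1+\delta_1$ and let $y$ be general in $L(0)$. By \ref{zero}, the weights occurring in $Qy$ are exactly $\pm\alpha$.

Otherwise let $\alpha=\eps_2+\delta_1$ and let $y$ be general in $L(\eps_1)\oplus L(-\eps_1)$. By \ref{one}, the weights occurring in $Qy$ are exactly the four weights $\pm\eps_1\pm\alpha$.

In both cases $Q^2y=0$, and no difference of two of these weights is a root of $\g_0$. The orbit of $Qy$ is closed by \ref{closed}.
\end{proof}

\begin{thm}
Let $W$ be any finite dimensional representation of $G$, and let $N\geq\max(1,\dim W_0)$. The following are equivalent.
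\begin{enumerate}
\item[(i)] $\OO(W\oplus\Pi W)^G$ is finitely generated.
\item[(ii)] $\OO(W^N)^G$ is finitely generated.
\item[(iii)] $W$ is standard.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{split}, (iii) implies (i) and (ii). Suppose that $W$ is not standard, and let $L$ be a composition factor that is not standard. One of $L$ and $\Pi L$ is in $\Rep(G,p)$, so (i) fails by \ref{AB} and \ref{test}.

For (ii), we apply \ref{test} to the subquotient $L^k$ of $W^N$, where $k=\dim L_0\geq1$. It has property (B) by \ref{Bodd}. Let $x\in L_0^k$ be a basis of $L_0$. Its orbit is identified with the image of $G_0$ in $\End(L_0)$. This image is closed, because it is a closed subgroup of $\mathrm{GL}(L_0)$ on which the determinant is $\pm1$. The elements of $\g_1$ that kill $x$ are those that kill $L_0$. They form a $G_0$-submodule of the simple module $\g_1$. This submodule is not all of $\g_1$, since $\g_1$ generates $\g$ and $L$ has no non zero vector killed by $\g$. Hence it is zero, and $x$ is free.
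\end{proof}

\end{document}
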